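\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\OR}{\operatorname{OR}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof that CSP Non-redundancy\\ Attains Every Rational Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-redundancy $\NRD(R,n)$ of a relation $R$ is the largest number of
$R$-constraints on $n$ variables such that each one can be violated while all
the others hold. Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlstr\"om
showed that every rational $p/q\ge 1$ occurs as an exponent: some relation of
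arity $p$ has non-redundancy $\Theta(n^{p/q})$. They gave two proofs, one
through the Kruskal--Katona theorem and one through Shearer's inequality.

\smallskip
We give a short proof that uses neither of these, nor any other outside result.
Two elementary operations turn an arbitrary relation of exponent $s$ into
relations of exponents $s+1$ and $2-1/s$, and these two maps generate every
rational number above $1$. The proof also lowers the arity from $p$ to the sum
of the partial quotients of $p/q$.
\end{abstract}

\section{Introduction}

Bencz\'ur and Karger~\cite{BK96} proved that the cuts of any graph are
approximated by those of a weighted subgraph with nearly linearly many edges,
and Kogan and Krauthgamer~\cite{KK15} asked how far this extends to other
constraint satisfaction problems (CSPs). Brakensiek and Guruswami~\cite{BG25}
showed that the answer is governed by \emph{non-redundancy}. This parameter was
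introduced by Bessiere, Carbonnel and Katsirelos~\cite{BCK20} to study learning
from queries, and it is also tied to kernelization~\cite{Car22} and
streaming~\cite{SV26}.

For a relation $R\subseteq D^r$ over a finite domain, $\NRD(R,n)$ is the largest
number of $R$-constraints on $n$ variables none of which follows from the
others. Equality constraints with this property form a forest, so equality has
linear non-redundancy. On the other hand, no clause $x_i\vee x_j$ with $i<j$
follows from the other such clauses, so $\OR_2$ has quadratic non-redundancy. We
say that $R$ \emph{has exponent $s$} if $\NRD(R,n)=\Theta(n^s)$.

The first relation whose growth lies strictly between two integer exponents was
found in~\cite{BG25}. Brakensiek, Guruswami, Jansen, Lagerkvist and
Wahlstr\"om~\cite{BGJLW25} then proved that every rational number at least $1$
is an exponent. Later work has extended their lower-bound method~\cite{BGJLW26}
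and found non-integral growth over the Boolean domain~\cite{BCG26}. To our
knowledge, the two proofs in~\cite{BGJLW25} have remained the only proofs of the
theorem on rational exponents.

\subsection{Our Contributions}

We give a simpler proof of that theorem, including the bound on the arity that
accompanies it.

\begin{theorem}[{All rational exponents~\cite[Theorem~1.1]{BGJLW25}}]
\label{thm:main}
For all integers $p\ge q\ge 1$, some relation $R$ of arity $p$ over a finite
domain satisfies $\NRD(R,n)=\Theta_{p,q}(n^{p/q})$.
\end{theorem}

It follows by induction from a closure property that holds for all relations.

\begin{theorem}[Two operations on exponents]\label{thm:ops}
Let $R$ be a relation of arity $r$ with real exponent $s\ge 1$. There are
relations $R^+$ and $R^\sharp$ of arity $r+1$ such that $R^+$ has exponent $s+1$
and, if $s>1$, $R^\sharp$ has exponent $2-1/s$.
\end{theorem}

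The induction is a form of Euclid's algorithm, and it often takes far fewer than
$p$ steps. For a positive rational $u$ with continued fraction
$[a_0;a_1,\dots,a_k]$, write $\ell(u):=a_0+\dots+a_k$.

\begin{theorem}[Arity and domain size]\label{thm:small}
For all integers $p\ge q\ge1$, the exponent $p/q$ is attained by a relation of
arity $\ell(p/q)\le p$ over a domain of size at most $2^{\min\{q,\,\ell(p/q)\}}$.
\end{theorem}

For a ratio of consecutive Fibonacci numbers, this is arity $O(\log p)$ and
domain size polynomial in $p$. The corresponding values in~\cite{BGJLW25} are
$p$ and $2^q$.

\subsection{Technical Highlights}

\paragraph{The earlier proofs.}
In~\cite[Section~3 and Appendix~A.2]{BGJLW25}, a constraint is an OR of $p$ bits,
and its variables store overlapping groups of $q$ of these bits. Both upper
bounds take five steps. The instance is made multipartite. A triangle inequality
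for conditional non-redundancy separates the OR from the requirement that the
stored copies agree. That requirement is handled by a group embedding and the
linear bound for Mal'tsev constraints. Variables that are forced to be equal are
merged. Finally, the Kruskal--Katona theorem or Shearer's inequality bounds the
size of the resulting set system. The exponent $p/q$ comes from this last step.

\paragraph{One bit at a time.}
We add a single bit to a relation $R$ of exponent $s$, whose structure we never
inspect. Both new relations express the condition
\[
  (a_1,\dots,a_r)\in R\quad\text{or}\quad z=1 .
\]
In $R^+$ the bit $z$ has a variable of its own. In $R^\sharp$ each of the $r$ old
variables carries a copy of $z$, and one new variable carries a copy of
$(a_1,\dots,a_r)$. On a connected component $K$ of the old variables, $z$ is
constant. The constraints in $K$ therefore form a non-redundant instance of $R$,
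and no two of them share their new variable. So, up to a constant factor, their
number is at most
\[
  \min\{n,\,|K|^s\}\ \le\ n^{1-1/s}\,|K| ,
\]
and summing over $K$ gives $n^{2-1/s}$. This line replaces Kruskal--Katona and
Shearer. The multipartite reduction and the merging of variables are not needed,
and the remaining two steps come down to counting the edges of a forest.

\paragraph{Origins of the ideas.}
The operation $R^+$ is a special case of a known product
trick~\cite[Lemma~4.9]{BGJLW25}, stated more generally
in~\cite{BGP26,BCG26}. Storing overlapping parts of an OR comes
from~\cite{BG25,BGJLW25}. Connected components are used
in~\cite[Appendix~A.2]{BGJLW25} to prepare for Shearer's inequality. Sorting
constraints by the way they are violated is the idea behind the triangle
inequality of~\cite{BG25}, and the forest argument is standard
(see~\cite[Section~7.2]{BGJLW25}). Our lower-bound instance for $R^\sharp$ is a
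hypergraph projection in the sense of~\cite{BGJLW26}.

In the variable $u=s-1$, our two maps are $u\mapsto u+1$ and $u\mapsto u/(u+1)$,
which generate the Calkin--Wilf tree~\cite{CW00}. For Tur\'an numbers of graphs,
the plan of reaching all rational exponents by iterating a few operations is due
to Kang, Kim and Liu~\cite{KKL21}, and it underlies the recent proof of the
rational exponents conjecture presented in~\cite{CJJ26}. What we believe to be
new is the operation $R^\sharp$ on arbitrary relations, its upper bound, and the
resulting proof of Theorem~\ref{thm:main}.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:proof} contains the
whole proof of Theorems~\ref{thm:main} and~\ref{thm:ops}.
Section~\ref{sec:small}, which is not needed for those two theorems, proves
Theorem~\ref{thm:small}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

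Let $R\subseteq D^r$ with $D$ finite and $r\ge1$. An \emph{instance} of $\CSP(R)$
is a pair $(X,Y)$, where $X$ is a finite set of \emph{variables} and
$Y\subseteq X^r$ is a set of \emph{clauses}. A variable may occur in any
position, and more than once in a clause. An assignment $\sigma\colon X\to D$
\emph{satisfies} a clause $y$ if $\sigma(y):=(\sigma(y_1),\dots,\sigma(y_r))$
lies in $R$, and \emph{violates} it otherwise.

\begin{definition}[Non-redundancy~\cite{BCK20}]
A \emph{witness} for $y\in Y$ is an assignment that violates $y$ and satisfies
every other clause of $Y$. An instance is \emph{non-redundant} if each of its
clauses has a witness. We write $\NRD(R,n)$ for the largest value of $|Y|$ among
non-redundant instances with $|X|=n$.
\end{definition}

Deleting clauses or adding unused variables keeps an instance non-redundant. In
particular, $\NRD(R,n)$ is non-decreasing in $n$. If $R$ has an exponent
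$s\ge1$ then $|D|\ge2$, and we name two elements of $D$ as $0$ and $1$. Implied
constants may depend on $R$.

\section{Two Operations Generate Every Rational Exponent}\label{sec:proof}

In the first three subsections we prove Theorem~\ref{thm:ops}. There,
$R\subseteq D^r$ is a fixed relation of exponent $s\ge1$, and statements about
the growth of $\NRD(R^\sharp,n)$ assume $s>1$.

\subsection{Defining the Operations}

We write a clause of arity $r+1$ as $(x,w)$, where $x=(x_1,\dots,x_r)$ is a tuple
of variables and $w$ is a single variable.

\begin{definition}
Let $R^+:=\{(a,z)\in D^r\times D : a\in R \text{ or } z=1\}$.
\end{definition}

\begin{definition}
The relation $R^\sharp$ has arity $r+1$ and domain $D\times\{0,1\}\times D^r$.
An assignment is thus a triple $(\sigma,f,\rho)$ that gives each variable $v$ a
\emph{value} $\sigma(v)\in D$, a \emph{flag} $f(v)\in\{0,1\}$ and a \emph{record}
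$\rho(v)\in D^r$. It satisfies the clause $(x,w)$ exactly when both of the
following hold:
\begin{gather}
  f(x_1)=\dots=f(x_r)\quad\text{and}\quad\rho(w)=\sigma(x),\label{eq:copy}\\
  \sigma(x)\in R\quad\text{or}\quad f(x_1)=1.\label{eq:or}
\end{gather}
\end{definition}

\begin{example}
For the unary relation $U=\{1\}\subseteq\{0,1\}$ we have $U^+=\OR_2$. If we omit
the entries that are never read, $\OR_2^\sharp$ consists of the triples
$((a,z),(b,z),(a,b))$ with $a\vee b\vee z=1$. Up to relabeling, this is the
warm-up predicate of~\cite[Appendix~A.2]{BGJLW25}. Two more steps give a relation
of arity $5$ and exponent $8/5$:
\[
  1\xrightarrow{\ +\ }2\xrightarrow{\ \sharp\ }\tfrac32
   \xrightarrow{\ +\ }\tfrac52\xrightarrow{\ \sharp\ }\tfrac85 .
\]
\end{example}

\subsection{Lower Bounds}

Both lower bounds take $k$ copies of an instance of $\CSP(R)$ and use the new bit
to satisfy all copies but one.

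\begin{lemma}\label{lem:lower}
$\NRD(R^+,n)=\Omega(n^{s+1})$ and $\NRD(R^\sharp,n)=\Omega(n^{2-1/s})$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a non-redundant instance of $\CSP(R)$ with $N$ variables and $m$
clauses, and let $\tau_y$ be a witness for $y\in Y$. Let $J$ be a new set of size
$k$. We build instances with one clause for each of the $km$ pairs
$(y,j)\in Y\times J$.

For $R^+$, the variables are $X\sqcup J$ and the clauses are the pairs $(y,j)$
themselves. A witness for $(y,j)$ equals $\tau_y$ on $X$, is $0$ on $j$, and is
$1$ on the rest of $J$. Taking $N=k=\lfloor n/2\rfloor$ and $m=\NRD(R,N)$ gives
the first bound.

For $R^\sharp$, the variables are $(X\times J)\sqcup Y$, and the clause of
$(y,j)$ is $((y_1,j),\dots,(y_r,j),y)$. To obtain a witness for it, set
\[
  \sigma(v,j')=\tau_y(v),\qquad f(v,j')=\mathbf 1[j'\ne j],\qquad
  \rho(y')=\tau_y(y')
\]
for all $v\in X$, $j'\in J$ and $y'\in Y$, and give the remaining entries fixed
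defaults. Then \eqref{eq:copy} holds on every clause, and \eqref{eq:or} fails on
the clause of $(y',j')$ exactly when $y'=y$ and $j'=j$. Hence
$\NRD(R^\sharp,kN+m)\ge km$. Since $R$ has exponent $s$, we can choose $(X,Y)$
with $m=\lfloor n/2\rfloor$ and $N=O(n^{1/s})$. Take $k=\lfloor n/(2N)\rfloor$,
which is $\Omega(n^{1-1/s})$ because $s>1$. Then $kN+m\le n$, and the second
bound follows.
\end{proof}

\subsection{Upper Bounds}

\begin{lemma}\label{lem:plus}
$\NRD(R^+,n)\le n\cdot\NRD(R,n)=O(n^{s+1})$.
\end{lemma}

\begin{proof}
Fix a variable $w$ of a non-redundant instance. A witness $\sigma$ for a clause
$(x,w)$ has $\sigma(x)\notin R$ and $\sigma(w)\ne1$, so $\sigma(x')\in R$ for
every other clause $(x',w)$. The tuples $x$ that occur with $w$ therefore form a
non-redundant instance of $\CSP(R)$. Now sum over $w$.
\end{proof}

\begin{lemma}\label{lem:sharp}
$\NRD(R^\sharp,n)=O(n^{2-1/s})$.
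\end{lemma}

\begin{proof}
Choose $C$ with $\NRD(R,N)\le(CN)^s$ for all $N\ge1$. Let $(X,Y)$ be a
non-redundant instance of $\CSP(R^\sharp)$ with $|X|=n$, and fix a witness for
each clause. Call a clause \emph{exceptional} if \eqref{eq:copy} fails on it
under its own witness, and \emph{ordinary} otherwise.

\smallskip\noindent\textbf{Exceptional clauses.}
Each variable holds $r+2$ entries: its value, its flag, and the $r$ coordinates
of its record. Condition \eqref{eq:copy} is a list of equalities between entries.
For each exceptional clause, draw one edge between two entries that the clause
requires to be equal and its witness makes different. That witness satisfies the
equalities of all other edges, so this edge lies on no cycle and is parallel to
no other edge. The edges thus form a forest, and there are at most $(r+2)n$
exceptional clauses.

\smallskip\noindent\textbf{Ordinary clauses.}
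Form a graph on $X$ by joining $x_1,\dots,x_r$ to one another for every
$(x,w)\in Y$. For a connected component $K$, let $Y_K$ be the set of ordinary
clauses $(x,w)$ with $x\in K^r$. Consider $(x,w)\in Y_K$ and its witness
$(\sigma,f,\rho)$. Condition \eqref{eq:copy} holds on every clause of $Y$, so $f$
is constant on $K$. Condition \eqref{eq:or} fails on $(x,w)$, so this constant is
$0$. It follows that
\[
  \rho(w)=\sigma(x)\notin R,\qquad\text{whereas}\qquad
  \rho(w')=\sigma(x')\in R\quad\text{for every other }(x',w')\in Y_K .
\]
In particular $w\ne w'$, and therefore $|Y_K|\le n$. Likewise $x\ne x'$, and the
maps $\sigma|_K$ witness that these $|Y_K|$ tuples $x$ form a non-redundant
instance of $\CSP(R)$ on $K$. Therefore $|Y_K|\le(C|K|)^s$. Together,
\[
  |Y_K|=|Y_K|^{1-1/s}\cdot|Y_K|^{1/s}\le n^{1-1/s}\cdot C|K| .
\]
Summing over the components gives $|Y|\le Cn^{2-1/s}+(r+2)n=O(n^{2-1/s})$.
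\end{proof}

Lemmas~\ref{lem:lower}, \ref{lem:plus} and~\ref{lem:sharp} together prove
Theorem~\ref{thm:ops}.

\subsection{Reaching Every Rational Number}\label{subsec:euclid}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By induction on $p$, we build for each pair $(p,q)$ with $p\ge q\ge1$ a relation
of exponent $p/q$ and arity at most $p$.
\begin{itemize}
\item If $p=q$, take the unary relation $\{1\}\subseteq\{0,1\}$, whose
non-redundancy is $n$.
\item If $p\ge2q$, let $R$ be the relation for $(p-q,\,q)$. Then $R^+$ has
exponent $p/q$ and arity at most $p-q+1\le p$.
\item If $q<p<2q$, let $R$ be the relation for $(q,\,2q-p)$, whose exponent
exceeds $1$. Then $R^\sharp$ has exponent $2-(2q-p)/q=p/q$ and arity at most
$q+1\le p$.
\end{itemize}
To make the arity exactly $p$, append unconstrained coordinates. This does not
change the non-redundancy, since clauses that differ only in those coordinates
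are equivalent.
\end{proof}

\section{Smaller Arity and Domain}\label{sec:small}

We defined $R^\sharp$ over a large domain so that it would apply to every $R$.
The witnesses in Lemma~\ref{lem:lower} use very little of that domain, and the
rest can be discarded at the end.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $R\subseteq D^r$ be the relation built for $(p,q)$ in
Section~\ref{subsec:euclid}, without the appended coordinates. Thus $r\le p$.

\smallskip\noindent\textbf{Arity.}
We have $\ell(1)=1$, $\ell(u+1)=\ell(u)+1$ and $\ell(1/u)=\ell(u)$. For rational
$s>1$, the identity
\[
  2-\frac1s=1+\frac{1}{1+\frac{1}{s-1}}
\]
gives $\ell(2-1/s)=\ell(s-1)+2=\ell(s)+1$. Each operation therefore adds $1$ both
to $\ell$ and to the arity, so $r=\ell(p/q)$.

\smallskip\noindent\textbf{The tuples used by witnesses.}
Iterating Lemma~\ref{lem:lower} gives non-redundant instances of $\CSP(R)$ with
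$\Omega(n^{p/q})$ clauses. We claim that their witnesses send every clause into a
fixed set $S\subseteq D^r$ with $|S|\le2^r$ whose coordinate projections
$S_1,\dots,S_r$ each have at most $2^q$ elements.

For $p=q$, take $S=\{0,1\}$. Otherwise let $S'$ be the set for the preceding
relation in the induction. For $+$ and $\sharp$ respectively, the new witnesses
send each clause to a tuple
\[
  (a,z)\qquad\text{or}\qquad
  \bigl((a_1,z,\cdot),\dots,(a_{r-1},z,\cdot),(\cdot,\cdot,a)\bigr),
\]
where $a\in S'$, $z\in\{0,1\}$, and the dots are the fixed defaults. Let $S$ be
the set of these tuples, so that $|S|=2|S'|\le2^r$. For $+$, the parameter $q$
and the old projections are unchanged, and $|S_r|=2$. For $\sharp$, the preceding
pair is $(q,2q-p)$ with $p>q$. Hence $|S_i|\le2\cdot2^{2q-p}\le2^q$ for $i<r$,
and $|S_r|=|S'|\le2^{r-1}\le2^q$. This proves the claim.

\smallskip\noindent\textbf{Shrinking the domain.}
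Let $E$ be a set of size $\max_i|S_i|\le2^{\min\{q,r\}}$. Choose surjections
$g_i\colon E\to S_i$, and maps $h_i\colon D\to E$ with $g_i(h_i(a))=a$ for all
$a\in S_i$. Define
\[
  Q:=\{e\in E^r : (g_1(e_1),\dots,g_r(e_r))\in R\}.
\]
Given an instance $(X,Y)$, let its \emph{split} have the variables
$X\times\{1,\dots,r\}$ and the clauses $((y_1,1),\dots,(y_r,r))$ for $y\in Y$. A
$Q$-witness $\sigma$ in $(X,Y)$ yields the $R$-witness
$(v,i)\mapsto g_i(\sigma(v))$ in the split, so $\NRD(Q,n)\le\NRD(R,rn)$. An
$R$-witness $\sigma$ that sends every clause into $S$ yields the $Q$-witness
$(v,i)\mapsto h_i(\sigma(v))$ in the split, so $\NRD(Q,rn)=\Omega(n^{p/q})$.
Hence $Q$ has exponent $p/q$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Every rational number at least $1$ is a non-redundancy exponent because the set
of exponents contains $1$ and is closed under $s\mapsto s+1$ and
$s\mapsto2-1/s$. Our proof chooses its own relations. It does not recover the
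bounds of~\cite{BGJLW25} for the particular predicates studied there, and we have
not treated the other results of that paper. We end with two questions.

\paragraph{The least arity of an exponent.}
Theorem~\ref{thm:small} gives arity $q+1$ for the exponent $1+1/q$, which is no
better than Theorem~\ref{thm:main}. Is there a fixed arity at which every
rational number in $[1,2]$ is an exponent?

\paragraph{Boolean relations.}
The operation $R^+$ preserves the domain, but $R^\sharp$ enlarges it. Boolean
relations can have non-integral growth~\cite{BCG26}. Is there an operation on
Boolean relations that sends the exponent $s$ to $2-1/s$? By the induction in
Section~\ref{subsec:euclid}, it would give every rational exponent over the
Boolean domain.

\end{document}
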